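\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\title[A Lindel\"of bound for multiple Dirichlet series]{A Lindel\"of bound for Weyl group multiple Dirichlet series over $\mathbb F_q(t)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\prs}[2]{\Bigl(\frac{#1}{#2}\Bigr)}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ch}{ch}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prp}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Over $\F_q(t)$, a Weyl group multiple Dirichlet series with twisting parameter $m$ is a rational function with a known denominator. We show that the coefficients of its numerator are sums of Weil numbers whose weights are bounded above independently of $m$. On the critical locus the series is $O(|m|^\varepsilon)$ as soon as $q$ is large in terms of $\varepsilon$ and the root system. This holds for every finite root system, every order $n$ of the Gauss sums, and every $m$. In type $A_2$ the exponent is $\log 3/\log q+\varepsilon$.
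\end{abstract}

\maketitle

\section{Introduction}

A Weyl group multiple Dirichlet series \cite{wmd1} is built from $n^{th}$ order Gauss sums, a root system $\Phi$ of rank $r$, and an $r$-tuple $m$ called the twisting parameter. Meromorphic continuation and a Weyl group of functional equations are known in the following cases, among others:
\begin{enumerate}
\item $\Phi=A_2$ and $m=(1,1)$ over $\F_q(t)$, treated by Chinta and Gunnells in \cite{A2};
\item all $\Phi$ and $m$, over number fields \cite{CG} and over $\F_q(t)$ \cite{Fr}.
\end{enumerate}
Over $\F_q(t)$ the series is moreover rational, so two parts of the Weil conjectures have counterparts for it. This paper supplies a counterpart of the third, a bound for Frobenius weights, together with the estimate of Lindel\"of type that goes with it.

Let $n\ge2$ and let $q\equiv1\bmod 4n$ be a prime power, as in \cite{A2}. Fix a character $\chi$ of $\F_q^\times$ of order $n$ and a nontrivial additive character $\psi$ of $\F_q$. Let $\Phi$ be irreducible and reduced, with simple roots $\alpha_i$, fundamental weights $\varpi_i$ and Weyl group $W$. Let $Q$ be the invariant quadratic form equal to $1$ on short roots, and put
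\[
b=\max_{\alpha\in\Phi}Q(\alpha)\in\{1,2,3\},\qquad n_\alpha=\frac n{\gcd(n,Q(\alpha))},\qquad \delta_n=\prod_{\alpha>0}n_\alpha .
\]
We use the variables $x_i=q^{1-s_i}$, and write $x^\beta=\prod x_i^{\beta_i}$ for $\beta=\sum\beta_i\alpha_i$.

Let $m=(m_1,\dots,m_r)$ be a tuple of monic polynomials, and put $\deg m=\sum\deg m_i$ and $|m|=q^{\deg m}$. To a monic prime $\p$ attach the dominant weight $\lambda_\p=\sum\operatorname{ord}_\p(m_i)\varpi_i$, and put $|\lambda_\p|=\sum\operatorname{ord}_\p(m_i)$. Let $Z(s;m)$ be the Chinta--Gunnells series with its normalizing zeta factors; the definition is recalled in Section \ref{sec:parts}. For $\Phi=A_2$ and $m=(1,1)$ it is the series of \cite[Theorem 1.1]{A2}. By \cite{Fr},
\begin{equation}\label{eq:N}
N(x;m)=Z(s;m)\prod_{\alpha>0}(1-qx^{n_\alpha\alpha})
\end{equation}
is a polynomial. Note that $|Z|\le|N|$ on the \emph{critical locus} $\re s_1=\dots=\re s_r=1$.

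Let $V_\lambda$ be the irreducible representation of highest weight $\lambda$ of the Lie algebra with roots $\Phi$, and let $\ch_\lambda=\sum_\beta\dim V_\lambda(\lambda-\beta)\,x^\beta$. If $n>b$, put
\[
\delta(\lambda)=\min\bigl(\delta_n,\ \max\{\dim V_\mu:\mu\preceq\lambda\text{ dominant}\}\bigr).
\]
In the few cases with $n\le b$, put $\delta(\lambda)=\delta_n$.

\begin{theorem}\label{thm:main}
There is a constant $A$, depending only on $\Phi$ and $n$, such that for all $q$ and $m$, and all $s$ with $\re s_i\ge1$,
\[
|N(x;m)|\le q^A(2+\deg m)^A\prod_{\p\mid m_1\cdots m_r}(2+|\lambda_\p|)^A\,\delta(\lambda_\p)^{\deg\p}.
\]
\end{theorem}

We have $\delta(\lambda)\le C^{|\lambda|}$ for $\lambda\neq0$, with $C$ depending only on $\Phi$. In type $A_r$, every $V_\mu$ with $\mu\preceq\sum l_i\varpi_i$ occurs in $\bigotimes V_{\varpi_i}^{\otimes l_i}$, so one may take $C=\max_i\binom{r+1}i$. The divisor bound now gives the following.

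\begin{corollary}\label{cor:main}
On the critical locus,
\[
Z(s;m)\ll_{\Phi,n,q,\varepsilon}|m|^{\log C/\log q+\varepsilon},
\]
where $C$ depends only on $\Phi$, and $C=3$ for $A_2$. In particular, if $q>C^{1/\varepsilon}$ then $Z(s;m)\ll|m|^\varepsilon$ for every $n$ with $4n\mid q-1$.
\end{corollary}

For $k\ge1$ let $N_k(x;m)$ be the numerator formed over $\F_{q^k}(t)$, with $\chi$ and $\psi$ composed with the norm and the trace.

\begin{theorem}\label{thm:weights}
There are finitely many nonzero integers $a_{\beta,j}$ and Weil numbers $w_{\beta,j}$, distinct for fixed $\beta$, such that
\[
N_k(x;m)=\sum_{\beta,j}a_{\beta,j}\,w_{\beta,j}^k\,x^\beta\qquad(k\ge1).
\]
They satisfy $|w_{\beta,j}|\le q^A$, with $A$ depending only on $\Phi$ and $n$, and
\[
\sum_{\beta,j}a_{\beta,j}x^\beta=\prod_{\alpha>0}(1-x^\alpha)\prod_\p\ch_{\lambda_\p}^{\deg\p}.
\]
In particular $\sum|a_{\beta,j}|\ge(2+\deg m)^{-A}\prod_\p(\dim V_{\lambda_\p})^{\deg\p}$.
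\end{theorem}

If $\beta$ has height $h$, the coefficient of $x^\beta$ in $Z$ is a sum of $q^h$ terms of typical size $q^{-h/2}$. So the bound on $w_{\beta,j}$ expresses square-root cancellation once the poles are removed. The last assertion shows that in type $A_r$, with $m_1\cdots m_r$ squarefree, the exponential factor in Theorem \ref{thm:main} matches the number of Weil numbers that must occur. Two things are not proved here: the bound $|m|^\varepsilon$ for all $\varepsilon$ at a single fixed $q$, and the best value of $A$.

The bound that follows from the functional equations is the convexity bound, a fixed positive power of $|m|$; see \cite[\S3]{A2} for the one-variable case. For the quadratic $A_2$ series over $\mathbb Q$, smaller positive exponents were obtained by Blomer \cite{Bl} in the $s$-aspect and by Dahl \cite{Da} in the twist aspect. Friedlander \cite{Fr} expressed $Z(s;m)$ as a linear combination of explicit rational functions, and Popa and Walsh \cite{PW} extended this to Kac--Moody root systems. The coefficients in these expansions are character sums depending on $m$. Estimates that approach square-root cancellation as $q$ grows are known for other sums, for instance from \cite{Sa2}. Cancellation in characters of discriminants for large $q$ is studied in \cite{ES,Ma}.

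The proof uses Sawin's realization of multiple Dirichlet series by perverse sheaves \cite{Sa}; see also \cite{SW}. The difficulty is that the poles of $Z$ produce cohomology arbitrarily far from the middle degree. We insert generic characters at some auxiliary points, which leaves only the middle degree, and then let these points collide with $t=0$. In the limit the original series reappears, multiplied by a matrix of polynomials that is essentially independent of $m$. The motivation comes from \cite{BFS}, where colliding points corresponds to tensoring modules over a small quantum group, and a generic module is projective. No result on quantum groups is used.

Section \ref{sec:parts} collects properties of the $\p$-parts. Section \ref{sec:sheaves} compares them with Sawin's sheaves and proves the vanishing of cohomology. The degeneration is carried out in Section \ref{sec:degen}, and the two theorems are proved in Section \ref{sec:mds}. Throughout, $A$ is a constant depending only on $\Phi$ and $n$, which may grow from line to line.

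\section{The Weyl group action and the $\p$-parts}\label{sec:parts}

Let $R$ be the integral group ring of the multiplicative group of $q$-Weil numbers of integer weight. It is graded by weight. For $a=\sum a_w[w]$ put
\[
a^{(k)}=\sum a_ww^k\quad(k\ge0),\qquad a^\vee=\sum a_w[1/\bar w],\qquad \|a\|=\sum|a_w|.
\]
The numbers $a^{(k)}$ with $k\ge1$ determine $a$. We apply $(k)$ and $\vee$ to power series coefficientwise, write $F(\beta)$ for the coefficient of $x^\beta$ in $F$, and put $\|F\|=\sum\|F(\beta)\|$. For complex coefficients, $\|F\|=\sum|F(\beta)|$. Let $\tau_j=\sum_{a\ne0}\chi^j(a)\psi(a)$, and define elements of $R$ by
\[
v=[q^{-1}],\qquad \gamma_j=-[-\tau_j/q]\quad(n\nmid j),\qquad\gamma_j=-1\quad(n\mid j).
\]

Let $\Lambda$ and $P$ be the root and weight lattices, $\rho=\sum\varpi_i$, and $n_i=n_{\alpha_i}$. Let $B$ be the bilinear form with $B(\beta,\beta)=2Q(\beta)$, so that $B(\alpha,\mu)=Q(\alpha)\langle\mu,\alpha^\vee\rangle$ for roots $\alpha$. Put $P_n=\{\mu\in P:B(\Lambda,\mu)\subset n\Z\}$. The lattice $\Lambda'$ spanned by the $n_\alpha\alpha$ lies in $P_n$.

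For $\lambda$ dominant, the Chinta--Gunnells action is given by
\begin{equation}\label{eq:action}
x^\beta|_\lambda\sigma_i=\frac{U_i(x^\beta)}{1-vx_i^{n_i}},\qquad
U_i(x^\beta)=x^\beta\Bigl((1-v)x_i^{n_i\lfloor l/n_i\rfloor}+\gamma_{lQ(\alpha_i)}x_i^l(1-x_i^{-n_i})\Bigr),
\end{equation}
where $l=\langle\lambda+\rho-\beta,\alpha_i^\vee\rangle$. It is extended by $(gF)|\sigma_i=g(\sigma_ix)(F|\sigma_i)$ for rational functions $g$ of the monomials with exponent in $\Lambda'$. Put
\[
\Delta=\prod_{\alpha>0}(1-x^{n_\alpha\alpha}),\qquad D=\prod_{\alpha>0}(1-vx^{n_\alpha\alpha}),\qquad
h_\lambda=\sum_{w\in W}\frac{1|_\lambda w}{\Delta(wx)} .
\]
By \cite[\S3]{CG}, $h_\lambda$ is invariant and $Dh_\lambda$ is a polynomial with constant term $1$. These statements hold over $R$ because they hold after every specialization $a\mapsto a^{(k)}$, $k\geq1$, with the uniform degree bound given below.

By a \emph{$\p$-part of type $\mu\in P$} we mean a series $F\in R[[x]]$ with $F(0)=1$, supported on those $\beta$ for which
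\begin{equation}\label{eq:supp}
Q(\beta)\equiv B(\beta,\mu+\rho)\bmod n .
\end{equation}

\begin{lemma}\label{lem:local}
The series $h_\lambda$ is a $\p$-part of type $\lambda$, with the following properties.
\begin{enumerate}
\item Each $h_\lambda(\beta)$ is an integer combination of monomials $v^a\gamma_{j_1}\gamma_{j_2}\cdots$ with $a\geq0$ and $\sum j_i\equiv B(\beta,\rho)\bmod n$. It has weights $\le0$, and its part of weight $0$ vanishes unless $\beta\in\Lambda'$.
\item $Dh_\lambda$ has degree at most $A(1+|\lambda|)$, and $\|h_\lambda^{(k)}\|\le(2+|\lambda|)^A$ for $k\ge1$.
\item $h_\lambda^{(0)}=\ch_\lambda/\Upsilon$, where $\Upsilon=\prod_{\alpha>0}(1-x^{n_\alpha\alpha})/(1-x^\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Compute $1|w$ from a reduced word. Its denominator is a product of distinct factors of $D$, and $\Delta(x)/\Delta(wx)$ is, up to sign, a monomial with exponent in $\Lambda'$. Modulo $\Lambda'$, each term of \eqref{eq:action} either fixes $\beta$, or replaces it by $\beta+l\alpha_i$ and carries the factor $\gamma_{lQ(\alpha_i)}$. The second move preserves $Q(\lambda+\rho-\beta)$, and its factor has weight $0$ only if $n_i\mid l$. This proves \eqref{eq:supp} and (1).

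The same computation writes $\Delta Dh_\lambda$ as a sum of at most $A$ monomials with exponents $O(1+|\lambda|)$. Multiplying by the expansion of $1/\Delta$ and truncating gives $\|Dh_\lambda\|\le(2+|\lambda|)^A$. Since $\|1/D^{(k)}\|\le 2^{|\Phi|}$, we get (2).

For $v=1$ and all $\gamma_j=-1$, the operator $F\mapsto-x_i^{n_i}(F|\sigma_i)$ sends $x^\beta$ to $-x^{\beta+l\alpha_i}$. So (3) is Weyl's character formula.
\end{proof}

Let $F$ be a polynomial divided by $D$, and put $G=(1-vx_i^{n_i})F$. Then $G$ has finitely many terms on each line $\beta+\Z\alpha_i$, and invariance of $F$ under $\sigma_i$ reads
\begin{equation}\label{eq:inv}
(1-vx_i^{-n_i})\,G=U_i(G).
\end{equation}
The next lemma is a form of the uniqueness principle used in \cite{Fr}. In it, $v$ and the $\gamma_j$ may lie in any commutative ring, provided $\gamma_j=-1$ for $n\mid j$ and $1+v$ is not a zero divisor.

\begin{lemma}\label{lem:dom}
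If such an $F$ satisfies \eqref{eq:inv} for all $i$, and $\beta$ is minimal in the support of $F$, then $\lambda-\beta$ is dominant.
\end{lemma}

\begin{proof}
Restrict \eqref{eq:inv} to the line $\beta+\Z\alpha_i$. The top exponent on the left is that of $G$, which is at least $\beta$. All exponents on the right are at most $\beta+l\alpha_i$. Thus $l\ge0$. If $l=0$, then $G$ has a single term $ax^\beta$ on the line, and $a(1-vx_i^{-n_i})=a(x_i^{-n_i}-v)$. This forces $a=0$. Hence $l\ge1$.
\end{proof}

Define a set $\Pi$ of positive roots as follows. If $n>b$, it is the set of simple roots. If $n=b$, it is the base of the root system formed by the short roots. In the remaining case, $\Phi=G_2$ and $n=2$, it is $\{\alpha_1,\alpha_2,2\alpha_1+\alpha_2\}$ with $\alpha_1$ short. Always $n\nmid Q(\beta)$ for $\beta\in\Pi$.

\begin{lemma}\label{lem:first}
We have $h_0=1+\sum_{\beta\in\Pi}\gamma_{Q(\beta)}x^\beta+(\text{terms of weight}\le-2)$.
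\end{lemma}

\begin{proof}
For $\lambda=0$, the weight $0$ part of $U_i$ is
\[
T_i(x^\beta)=x^\beta x_i^{n_i\lfloor-\langle\beta,\alpha_i^\vee\rangle/n_i\rfloor}.
\]
Apply Lemma \ref{lem:dom} with $v=0$ and $\gamma_j=0$ for $n\nmid j$. It shows that a polynomial fixed by all $T_i$ is constant. So the weight $0$ part of $h_0$ is $1$. By \eqref{eq:inv}, the weight $-1$ part is then the unique polynomial $F$ without constant term such that $F-T_iF$ equals $\gamma_{Q(\alpha_i)}(x_i-x_i^{1-n_i})$ when $n_i>1$, and $0$ when $n_i=1$.

We check that the stated sum has this property. If $n_i>1$, then $\alpha_i\in\Pi$ and $T_ix_i=x_i^{1-n_i}$. The other $\beta\in\Pi$ satisfy $0\le-\langle\beta,\alpha_i^\vee\rangle<n_i$, so $T_i$ fixes $x^\beta$. The one exception is $G_2$ with $n=2$, where $T_1$ exchanges $x_2$ and $x_1^2x_2$; these have the same coefficient. If $n_i=1$, then $n=b$ and $T_i$ is the reflection in the long simple root $\alpha_i$, which permutes $\Pi$.
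\end{proof}

We turn to global series. For coprime monic polynomials the residue symbol is $\bigl(\frac fg\bigr)=\chi(\Res(f,g))$, and it is symmetric in $f$ and $g$. Write a tuple $c$ of $r$ monic polynomials as $\prod\p^{\beta_\p}$ with $\beta_\p\succeq0$. Suppose given $\p$-parts $F_\p$ of types $\mu_\p$, all but finitely many being one and the same $\p$-part of type $0$. Their \emph{twisted product} is
\begin{multline}\label{eq:product}
\sum_c\ \prod_ix_i^{\deg c_i}\prod_\p\prs{\p'}{\p}^{B(\beta_\p,\rho)}F_\p(\beta_\p)^{(\deg\p)}\\
\times\prod_{\{\p,\q\}}\prs\p\q^{B(\beta_\p,\beta_\q)-B(\beta_\p,\mu_\q)-B(\beta_\q,\mu_\p)} .
\end{multline}
Here $\p'$ is the derivative, and the last product is over unordered pairs of distinct primes. Over $\F_{q^k}$, each prime above $\p$ receives the data of $\p$, and the superscript is $k$ times its degree.

For $n\nmid j$, the Hasse--Davenport relation gives $g_j(1,\p)/|\p|=\bigl(\frac{\p'}\p\bigr)^j\gamma_j^{(\deg\p)}$ for the Gauss sums of \cite{A2}; see \cite[\S2.2]{Sa}. By Lemma \ref{lem:local}(1), therefore, $Z(s;m)$ is the twisted product of the $h_{\lambda_\p}$. The factors $1/D$ account for the normalizing zeta functions.

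We shall use the following linearity, which is immediate from \eqref{eq:product}. Suppose $F_\p=\sum a_\beta x^\beta F_\beta$ with $F_\beta$ of type $\mu_\p-\beta$, and let $Z_\beta$ be the twisted product with $F_\beta$ in place of $F_\p$. Then the original twisted product is
\begin{equation}\label{eq:linear}
\sum_\beta\zeta_\beta\,a_\beta^{(\deg\p)}\,x^{(\deg\p)\beta}Z_\beta ,
\end{equation}
with roots of unity $\zeta_\beta$. These equal $1$ if $\p=t$ and all other primes have type $0$.

Friedlander \cite[\S\S3--4]{Fr} proves that \eqref{eq:N} is a polynomial, and that $Z(s;m)$ is invariant under \eqref{eq:action} with $\lambda=\sum(\deg m_i)\varpi_i$ and with $v,\gamma_j$ replaced by $q,\tau_j$. This replacement is $a\mapsto(a^\vee)^{(1)}$. Removing minimal terms one at a time by Lemma \ref{lem:dom}, we get
\begin{equation}\label{eq:decomp}
Z(s;m)=\sum_{\beta\succeq0,\ \lambda-\beta\text{ dominant}}z_\beta\,x^\beta(h_{\lambda-\beta}^\vee)^{(1)},\qquad z_\beta\in\C,\quad z_0=1 .
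\end{equation}
In particular $\deg N\le A(1+\deg m)$.

\begin{lemma}\label{lem:class}
Suppose $(F_\p,\mu_\p)=(h_0,0)$ outside a finite set $E$ of primes. There is $\mathbf Z\in R[[x]]$ such that $\mathbf Z^{(k)}$ is the twisted product over $\F_{q^k}$ for each $k\ge1$, and
\[
\mathbf Z^{(0)}=\Upsilon^{-1}\prod_{\p\in E}(\Upsilon F_\p^{(0)})^{\deg\p}.
\]
The norm of $\mathbf Z(d)$ and the absolute values of its weights are bounded in terms of $\Phi$, $n$, $d$, $\sum_E\deg\p$, and the same quantities for the $F_\p(\beta)$ with $\beta\preceq d$. All this remains true if the terms of \eqref{eq:product} are multiplied by multiplicative characters of the $c_i$ modulo primes at which $F_\p=1$.
\end{lemma}

\begin{proof}
For $\beta\ne0$, write $h_0(\beta)$ and each $F_\p(\beta)$, $\p\in E$, as a sum of terms $\pm[w]$. Label all these terms by an index $\nu$, with exponent $\beta_\nu$ and Weil number $w_\nu$. Expanding \eqref{eq:product} assigns a label to each prime factor of $c$. Let $g_\nu$ be the product of the primes labeled $\nu$. The $g_\nu$ are squarefree and pairwise coprime. If $\nu$ belongs to $\p\in E$ then $g_\nu\mid\p$, and otherwise $g_\nu$ is prime to $E$.

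By \eqref{eq:supp}, the residue symbols multiply to the value of $\chi$ at
\[
\prod_\nu\Res(g_\nu',g_\nu)^{Q(\beta_\nu)}\prod_{\{\nu,\nu_1\}}\Res(g_\nu,g_{\nu_1})^{B(\beta_\nu,\beta_{\nu_1})}\prod_{\nu,\ \p\in E}\Res(\p,g_\nu)^{-B(\beta_\nu,\mu_\p)},
\]
where $\p$ is replaced by $\p'$ in the last resultant if $\nu$ belongs to $\p$. A label with negative sign also contributes the M\"obius function of $g_\nu$. By Pellet's formula this is $(-1)^{\deg g_\nu}\xi(\Res(g_\nu',g_\nu))$, with $\xi$ the quadratic character.

Hence $\mathbf Z(d)$ is a finite sum, over the degrees $e_\nu=\deg g_\nu$, of $\prod(\pm[w_\nu])^{e_\nu}$ times the class of $R\Gamma_c(Y_e,\LL)$. Here $Y_e$ is the variety of tuples $(g_\nu)$, and $\LL$ is lisse of rank one and of finite order prime to $q$. The weights of $R\Gamma_c$ lie between $0$ and $2\dim Y_e$ \cite[\S3.3]{De}, and its Betti numbers are bounded independently of $q$ \cite{Ka}. Its Euler characteristic is that of $Y_e$ \cite{Il1}.

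For a finite set or an open subset $U$ of the affine line, the Euler characteristics of the spaces of labeled configurations in $U$ have generating function $(1+\sum y_\nu)^{\chi_c(U)}$. (Count points and set $q=1$.) Therefore
\[
\mathbf Z^{(0)}=(h_0^{(0)})^{1-\sum_E\deg\p}\prod_{\p\in E}(F_\p^{(0)})^{\deg\p},
\]
and Lemma \ref{lem:local}(3) finishes the proof.
\end{proof}

\section{Sawin's perverse sheaves}\label{sec:sheaves}

Fix a prime $\ell\nmid2nq$ and an isomorphism $\overline{\mathbb Q}_\ell\cong\C$. Cohomology is taken over $\overline\F_q$, and $\LL_\chi(f)$ denotes the Kummer sheaf of an invertible function $f$. We refer to \cite{BBD} for perverse sheaves.

For $d\succeq0$, let $X_d$ be the space of tuples $g=(g_\beta)_{\beta\in\Pi}$ of monic polynomials with $\sum(\deg g_\beta)\beta=d$, and put $c_i=\prod g_\beta^{\beta_i}$. This is a finite disjoint union of affine spaces; for $n>b$ it is simply the space of tuples $c$ of degree $d$. Each component has an \emph{origin}, where all $g_\beta$ are powers of $t$. Given types $\mu_\p$, almost all zero, put
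\[
\phi=\prod_\beta\Res(g_\beta',g_\beta)^{Q(\beta)}\prod_{\{\beta,\beta_1\}}\Res(g_\beta,g_{\beta_1})^{B(\beta,\beta_1)}\prod_{\beta,\p}\Res(\p,g_\beta)^{-B(\beta,\mu_\p)} .
\]
On the component with degrees $(e_\beta)$, let $\KK_d$ be the middle extension of
\begin{equation}\label{eq:kummer}
\LL_\chi(\phi)\otimes\LL_\xi\Bigl(\prod_\beta\Res(g_\beta',g_\beta)\Bigr)\Bigl[\sum e_\beta\Bigr]
\end{equation}
from the open set where these resultants are nonzero, with Frobenius multiplied by $\prod(-\tau_{Q(\beta)}/q)^{e_\beta}$. It is perverse and pure of weight $0$. We write $\KK_d^\circ$ for the case in which all $\mu_\p$ vanish.

\begin{theorem}[Sawin]\label{thm:sawin}
There are $\p$-parts $I_\mu$ of type $\mu$, depending only on $\mu\bmod P_n$, for which the following hold over $\F_q$ and its finite extensions.
\begin{enumerate}
\item The trace function of $\KK_d$, summed over the $g$ above $c$, is the coefficient of the $c$-term in the twisted product of the $I_{\mu_\p}$.
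\item $I_\mu-1$ has weights $\le-1$, and $I_0-1-\sum_\Pi\gamma_{Q(\beta)}x^\beta$ has weights $\le-2$.
\item The twisted product over $\F_{q^k}$ with $I_\mu$ at $t$ and $I_0$ elsewhere is $(I_\mu^\vee)^{(k)}$.
\end{enumerate}
\end{theorem}

This is the existence part of \cite[Theorem 1.1]{Sa} in our normalization. To translate, take the character there to be a square root of $\chi$ of order $2n$. Take one index for each $\beta\in\Pi$ and one for each nonzero type $\mu$ that occurs, with
\[
M_{\beta\beta}=2Q(\beta)+n,\qquad M_{\beta\beta_1}=2B(\beta,\beta_1),\qquad M_{\beta\mu}=-2B(\beta,\mu),
\]
and all other entries zero. Then $\KK_d$ is, up to shift and twist, the restriction of Sawin's sheaf to the fiber where the polynomial of index $\mu$ is the product of the primes of type $\mu$. Indeed, near this fiber his sheaf is \'etale locally, up to a lisse twist, a product of translation invariant factors, each involving at most one root of these primes. So restriction commutes with middle extension.

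The coefficient $I_\mu(d)$ is the class of the stalks of $\KK_d$ at the origins, when $\mu_t=\mu$ and all other types vanish. In that case $\KK_d$ is equivariant under scaling of the roots, against the character $\chi^{Q(d)-B(d,\mu+\rho)}$. (Here we use that the elements of $\Pi$ satisfy \eqref{eq:supp} for $\mu=0$, by Lemma \ref{lem:first}.) The stalk at a fixed point vanishes unless this character is trivial, so $I_\mu$ satisfies \eqref{eq:supp}. Finally, (1) comes from Sawin's axioms (1) and (3) and Pellet's formula, (2) from his axioms (2) and (5), and (3) from his axiom (4) and translation invariance.

The weight argument in part (1) of the next proposition is that of \cite{DP,Sa}. Comparisons of this kind also appear in \cite{SW}.

\begin{prp}\label{prp:compare}
\begin{enumerate}
\item $h_0=I_0$.
\item For $\lambda$ dominant, write $h_\lambda=\sum_{\beta\succeq0}a_\beta x^\beta I_{\lambda-\beta}$ with $a_\beta\in R$. The $a_\beta$ have weights $\le0$, and $\sum\|a_\beta\|$ is bounded in terms of $\Phi$, $n$ and $\lambda$. If $a_\beta\ne0$, then $\lambda-\beta$ is congruent modulo $P_n$ to a dominant weight $\mu\preceq\lambda$.
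\item If $n$ is large in terms of $\lambda$ and $d$, then $h_\lambda(\beta)=I_\lambda(\beta)$ for $\beta\preceq d$.
\end{enumerate}
\end{prp}

\begin{proof}
(1) Suppose $\beta$ is minimal with $a=h_0(\beta)-I_0(\beta)\ne0$. Then $a$ has weights $\le-2$, by Lemma \ref{lem:first} and Theorem \ref{thm:sawin}(2). The twisted products formed with $h_0$ everywhere and with $I_0$ everywhere have classes $h_0^\vee$ and $I_0^\vee$, by \eqref{eq:decomp} and Theorem \ref{thm:sawin}(3). In degree $\beta$ they differ only in the terms $c=(t-z)^\beta$. Hence $[q]a=a^\vee$. The left side has weights $\le0$ and the right side has weights $\ge2$, a contradiction.

(2) The expansion exists and is unique by triangularity, which also shows that the $a_\beta$ have weights $\le0$ and are supported on \eqref{eq:supp}. The weight $0$ part of $a_\beta$ is that of $(Dh_\lambda)(\beta)$. By Lemma \ref{lem:local} and its proof, these parts have bounded total norm and are supported on $\Lambda'\subset P_n$.

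It remains to treat the parts of negative weight, and we use induction on $\lambda$. Take $m=t^\lambda$. By \eqref{eq:linear} and Theorem \ref{thm:sawin}(3), the class of $Z(s;m)$ is $\sum a_\beta x^\beta I_{\lambda-\beta}^\vee$. Compare this with \eqref{eq:decomp} over all $\F_{q^k}$ and apply $\vee$. We obtain
\begin{equation}\label{eq:KL}
\sum_\beta(a_\beta^\vee-a_\beta)\,x^\beta I_{\lambda-\beta}=\sum_{\beta\succ0,\ \lambda-\beta\text{ dominant}}y_\beta\,x^\beta h_{\lambda-\beta},
\end{equation}
where the $y_\beta$ lie in $R$ and have bounded norm, by Lemma \ref{lem:class} and triangularity. Expand the right side by the inductive hypothesis. The negative weight part of $a_\beta$ equals that of $a_\beta-a_\beta^\vee$, so (2) follows.

(3) A minimal $\beta$ with $y_\beta\ne0$ satisfies \eqref{eq:supp}, because the left side of \eqref{eq:KL} is supported there. Thus $n$ divides $Q(\lambda+\rho)-Q(\lambda+\rho-\beta)$. This integer is positive, since $\lambda-\beta$ is dominant. So all $y_\beta$ vanish if $n>Q(\lambda+\rho)$. Then the $a_\beta$ have weight $0$ and are supported on $\Lambda'$. For large $n$ this lattice has no element $0\prec\beta\preceq d$.
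\end{proof}

For a tuple $\eta=(\eta_1,\dots,\eta_r)$ of Kummer characters of finite order, put $\eta^d=\prod\eta_i^{d_i}$ and $\LL_\eta(c(z))=\bigotimes\LL_{\eta_i}(c_i(z))$. We extend this sheaf by zero across $c_1(z)\cdots c_r(z)=0$. Consider sheaves
\begin{equation}\label{eq:G}
\GG_d=\KK_d\otimes\bigotimes_{z\in\Sigma}\LL_{\eta_z}(c(z)),
\end{equation}
where $\Sigma\subset\overline\F_q$ is finite and contains no root of a prime of nonzero type in $\KK_d$. They are perverse, as extension by zero across a Cartier divisor preserves perversity. Put $J_\mu=\Upsilon I_\mu^{(0)}$. The trace formula and Lemma \ref{lem:class}, over a finite extension of $\F_q$, give
\begin{equation}\label{eq:euler}
\sum_d\chi_c(X_d,\GG_d)\,x^d=\Upsilon^{|\Sigma|-1}\prod_\p J_{\mu_\p}^{\deg\p}.
\end{equation}

These sheaves factorize, as in \cite{BFS,Sa}. Let $\overline X_d$ be the compactification of $X_d$ by tuples of effective divisors on $\mathbb P^1$, and let $X_d^*\subset\overline X_d$ be the affine open set of tuples avoiding $0$. The addition map $X_e\times X_{d-e}^*\to\overline X_d$ is \'etale along $\{\text{origins}\}\times X^*_{d-e}$. It identifies this set with the stratum of tuples having multiplicity $e$ at $0$. If $g$ has roots $z$ and $\tilde g$ has roots $\tilde z$, then
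\[
\Res(g,\tilde g)=\pm\,\tilde g(0)^{\deg g}\prod(1-z/\tilde z).
\]
The last product is a unit near the stratum, even where some $\tilde z=\infty$, and it equals $1$ on the stratum. Middle extension commutes with \'etale pullback, external products and lisse twists. So if $0\in\Sigma$, then near the stratum
\begin{equation}\label{eq:factor}
\GG_d\cong\Bigl(\bigl(\KK_e^\circ\otimes\LL_{\eta_0}(c(0))\bigr)\boxtimes\widetilde\GG_{d-e}\Bigr)\otimes\mathcal E .
\end{equation}
Here $\widetilde\GG$ is obtained from $\GG$ by multiplying $\eta_{0,i}$ by $\chi^{B(\alpha_i,e)}$, and $\mathcal E$ is lisse of rank one, also along the boundary. The same holds at any other point of $\Sigma$, by translation.

Say that $\eta$ is \emph{clean in degree $d$} if $j_!\to Rj_*$ is an isomorphism on $\KK_d^\circ\otimes\LL_\eta(c(0))$, where $j$ is the inclusion of $\{c_1(0)\cdots c_r(0)\ne0\}$ in $X_d$. The next lemma is the usual generic vanishing argument; compare \cite{GL}.

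\begin{lemma}\label{lem:vanish}
If some $\eta_z$ in \eqref{eq:G} is clean in all degrees $e\preceq d$, then $H^i_c(X_d,\GG_d)=0$ for $i\ne0$.
\end{lemma}

\begin{proof}
We may assume $z=0$. Extend $\GG_d$ by zero to $\overline X_d$. By \eqref{eq:factor} and the K\"unneth formula, the result is both the $!$-extension and the $*$-extension of its restriction to $X_d^*$. Its cohomology is therefore both $R\Gamma_c$ and $R\Gamma$ of a perverse sheaf on an affine variety. By Artin's theorem \cite[\S4.1]{BBD}, the first lies in degrees $\ge0$ and the second in degrees $\le0$.
\end{proof}

Let $d_0=\sum_{\alpha>0}(n_\alpha-1)\alpha$ be the top exponent of the polynomial $\Upsilon$. Finiteness of $\Phi$ enters through the second part of the next lemma.

\begin{lemma}\label{lem:clean}
If $(\eta^e)^{2n}\ne1$ for all $0\prec e\preceq d$, then $\eta$ is clean in all degrees $e\preceq d$. If this condition holds for $d=d_0$, then $\eta$ is clean in every degree.
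\end{lemma}

\begin{proof}
Suppose $\eta$ is clean in all degrees below $e$. By \eqref{eq:factor}, the kernel and cokernel of $j_!\to Rj_*$ on $X_e$ are supported at the origins. They are equivariant under scaling, against $\eta^e$ times a power of $\chi$. So they vanish if $(\eta^e)^{2n}\ne1$. This proves the first assertion.

For the second we may now assume $e\not\preceq d_0$. Choose $\tilde\eta$ of large prime order satisfying the first condition up to degree $e$. Tensor the exact sequence
\[
0\to\ker\to j_!\to j_{!*}\to0
\]
with $\LL_{\tilde\eta}(c(1))$. By Artin's theorem the last term has $H_c^{-1}=0$. So the stalks of the kernel inject into
\[
H^0_c\bigl(X_e,\KK_e^\circ\otimes\LL_\eta(c(0))\otimes\LL_{\tilde\eta}(c(1))\bigr).
\]
By Lemma \ref{lem:vanish} and \eqref{eq:euler}, this space has dimension $\Upsilon(e)=0$. The cokernel is dual to the kernel for $\chi^{-1}$ and $\eta^{-1}$, so it vanishes too.
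\end{proof}

\begin{lemma}\label{lem:rank}
The coefficients of $J_\mu$ are nonnegative. If $n>b$ and $\mu$ is dominant, they are at most those of $\ch_\mu$, so that $\|J_\mu\|\le\dim V_\mu$.
\end{lemma}

\begin{proof}
Fix $d$, and let $\KK_d$ have type $\mu$ at $t$ and type $0$ elsewhere. Choose $\eta$ of large prime order, different from $\ell$, with $\eta^e\ne1$ for $0\prec e\preceq d$. Put $\mathsf H(\FF)=R\Gamma_c(X_d,\FF\otimes\LL_\eta(c(1)))$. Then $\mathsf H(\KK_d)$ lies in degree $0$ and has dimension $J_\mu(d)$, by \eqref{eq:euler}. This proves nonnegativity.

Let $\LL$ be the sheaf \eqref{eq:kummer}, and let $\iota$ be the affine open immersion of its domain. Geometrically, $\KK_d$ is the image of $\iota_!\LL\to R\iota_*\LL$. Both of these perverse sheaves factorize at the point $1$, with local factors equivariant under scaling about $1$. So the first part of Lemma \ref{lem:clean} applies to them: after twisting by $\eta$, their $!$- and $*$-extensions across the divisor of tuples containing $1$ agree. This property passes to the kernel and cokernel by exact triangles. The proof of Lemma \ref{lem:vanish} then places $\mathsf H$ of all five sheaves in degree $0$. Hence
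\begin{equation}\label{eq:rank}
J_\mu(d)=\operatorname{rank}\bigl(\mathsf H(\iota_!\LL)\to\mathsf H(R\iota_*\LL)\bigr).
\end{equation}

For $n>b$, the space $X_d$ and the function $\phi$ do not depend on $n$. Multiply $\chi$ in \eqref{eq:kummer} by the universal pro-$\ell$ Kummer character, with values in $\mathcal O[[T]]^\times$ for a ring $\mathcal O$ of $\ell$-adic integers. The map in \eqref{eq:rank} becomes a map of perfect complexes of $\mathcal O[[T]]$-modules, and its formation commutes with specialization of $T$ (see \cite{GL} for this formalism). On a Zariski neighborhood of $T=0$ in $\operatorname{Spec}\mathcal O[[T]][1/\ell]$, both complexes are free modules in degree $0$.

A nonzero minor has finitely many zeros, by Weierstrass preparation. So the rank at $T=0$ is at most the rank at $T=\zeta-1$, for $\zeta$ of large order $\ell^a$. The latter rank is $J_\mu(d)$ for a character of order $n\ell^a$, over a suitable extension of $\F_q$. For large $a$ it equals $\ch_\mu(d)$, by Proposition \ref{prp:compare}(3) and Lemma \ref{lem:local}(3).
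\end{proof}

\section{A degeneration}\label{sec:degen}

Let $S$ be a finite set of primes containing $t$, and let types $\mu_\p$ be given, almost all zero. The associated \emph{standard series} $L$ is the twisted product with $F_\p=1$ for $\p\in S$ and $F_\p=I_{\mu_\p}$ for $\p\notin S$. Its coefficient $L(d)$ is the trace of Frobenius on $R\Gamma_c(X_d,\GG_d)$. Here $\GG_d$ has weights $\le0$ and is of the form \eqref{eq:G}: the set $\Sigma$ consists of the roots of the primes in $S$, whose types are absorbed into the $\eta_z$.

\begin{prp}\label{prp:key}
There is a polynomial $\Theta\in\C[x]$ of degree at most $A$, with constant term $1$, such that every standard series satisfies
\[
\|\Theta L\|\le q^A\prod_{\p\in S}\delta_n^{\deg\p}\prod_{\p\notin S}\|J_{\mu_\p}\|^{\deg\p}.
\]
\end{prp}

\begin{proof}
Keep $S$ and the types away from $t$ fixed. For $\kappa\in P/P_n$, write $L_\kappa$ and $\GG_{\kappa,d}$ for the series and the sheaf with $\mu_t=\kappa$. A superscript $\circ$ denotes the case in which $S=\{t\}$ and all types away from $t$ vanish.

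\emph{The family.} Let $y$ be one more than the largest coordinate of $d_0$. Let $\ell_0$ be the least prime that exceeds $\max(y^r,2n)$ and does not divide $q$, and put $f=\ell_0-1$. Then $f\le A$. Choose a generator $\theta$ of $\F_{q^f}$ over $\F_q$ and a character $\eta_1$ of $\F_{q^f}^\times$ of order $\ell_0$, and put $\eta_i=\eta_1^{y^{i-1}}$. On $X_d\times\mathbb G_m$, with coordinate $u$ on the second factor, define
\[
\FF_{\kappa,d}=\GG_{\kappa,d}\otimes\bigotimes_i\LL_{\eta_i}\bigl(c_i(u\theta)/c_i(0)\bigr),
\]
extended by zero. Here $\LL_{\eta_i}$ is the character sheaf on the Weil restriction of $\mathbb G_m$ from $\F_{q^f}$, so the family is defined over $\F_q$.

For general $u$, the fiber is geometrically of the form \eqref{eq:G}, with $\Sigma$ enlarged by the $f$ points $u\theta^{q^a}$. For $0\prec e\preceq d_0$ we have $0<\sum e_iy^{i-1}<\ell_0$. So the characters at the new points are clean in every degree, by Lemma \ref{lem:clean}. Let $H_{\kappa,d}$ be the compactly supported cohomology of the geometric generic fiber. By Lemma \ref{lem:vanish}, \eqref{eq:euler} and constructibility, it lies in degree $0$, and since $\|\Upsilon\|=\delta_n$,
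\begin{equation}\label{eq:dimH}
\sum_d\dim H_{\kappa,d}=\delta_n^{f-1}\prod_{\p\in S}\delta_n^{\deg\p}\prod_{\p\notin S}\|J_{\mu_\p}\|^{\deg\p}.
\end{equation}

\emph{Nearby cycles.} Let $\Psi$ denote nearby cycles at $u=0$. Fix a lift of geometric Frobenius to the local Galois group, and call it Frobenius. Let $M_{\kappa,e}$ be the direct sum of the stalks of $\Psi\FF^\circ_{\kappa,e}$ at the origins of $X_e$. It does not depend on $S$ or on the types away from $t$, and $M_{\kappa,0}$ is the trivial module.

If $\tilde c$ has roots $\tilde z\ne0$, then $\tilde c(u\theta)/\tilde c(0)=\prod(1-u\theta/\tilde z)$ is a unit near $u=0$ and equals $1$ there. So \eqref{eq:factor} holds in the family: near the stratum of multiplicity $e$ in $\overline X_d\times\{0\}$,
\[
\FF_{\kappa,d}\cong(\FF^\circ_{\kappa,e}\boxtimes\GG_{\kappa-e,d-e})\otimes\mathcal E .
\]
The second factor is independent of $u$. The sheaf $\mathcal E$ is lisse across $u=0$. On the stratum it is geometrically constant, with Frobenius eigenvalue
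\[
\omega^e=\prod_{\p\ne t}\prs t\p^{-B(e,\mu_\p)},
\]
where $\omega$ is an $r$-tuple of $n^{th}$ roots of unity.

The K\"unneth formula for nearby cycles \cite[\S4]{Il2} now has two consequences. First, on the stratum,
\begin{equation}\label{eq:strata}
\Psi\FF_{\kappa,d}\cong M_{\kappa,e}\otimes\GG_{\kappa-e,d-e},
\end{equation}
with Frobenius multiplied by $\omega^e$. Second, $\Psi$ commutes with both the $!$-extension and the $*$-extension from $X_d$ to $\overline X_d$, because these affect only the second factor. By proper base change, $R\Gamma_c$ and $R\Gamma$ of $\Psi\FF_{\kappa,d}$ on $X_d$ therefore agree with those of the generic fiber.

\emph{The local terms.} Filter $R\Gamma(X_e,\Psi\FF^\circ_{\kappa,e})$ by the strata. By \eqref{eq:strata}, the pieces are
\[
M_{\kappa,e'}\otimes R\Gamma(X_{e-e'},\GG^\circ_{\kappa-e',e-e'}),\qquad e'\preceq e.
\]
The sheaf $\GG^\circ$ is equivariant under a power of the scaling action, which contracts each component to its origin. So its cohomology is the sum of its stalks at the origins, by the contraction lemma \cite{Sp}. These stalks vanish unless $e'=e$. Hence $M_{\kappa,e}$ is $R\Gamma$ of the generic fiber of $\FF^\circ_{\kappa,e}$.

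Scaling by $u$ identifies this family, on each component, with the product of its fiber $\FF_1$ at $u=1$ and a Kummer sheaf in $u$. Thus
\[
M_{\kappa,e}\cong R\Gamma(X_e,\FF_1),
\]
with Frobenius eigenvalues changed only by roots of unity. The proof of Lemma \ref{lem:vanish}, at the point $\theta$, works equally well with the $*$-extension to $\overline X_e$. It shows that $M_{\kappa,e}$ lies in degree $0$. Since $R\Gamma$ and $R\Gamma_c$ have the same Euler characteristic \cite{La}, \eqref{eq:euler} gives
\[
\sum_e\dim M_{\kappa,e}\,x^e=\Upsilon^f .
\]
So $M_{\kappa,e}=0$ unless $e\preceq fd_0$, and the total dimension is at most $A$.

To bound the weights we first observe a general fact. If $Y$ is a variety and a mixed complex on $Y$ has all its stalk weights $\ge-a$, then so does its compactly supported cohomology, up to a loss depending only on $\dim Y$, provided the stalk eigenvalues become algebraic integers after multiplication by a bounded power of the size of the residue field. We use the integral form of this fact. Call a complex \emph{$a$-integral} if its Tate twist by $-a$ has algebraic integers as Frobenius eigenvalues on all stalks. This property is preserved by pullback, tensor product with sheaves of finite order, $Rj_!$, $Rj_*$, middle extension and $R\Gamma_c$ \cite{Zh}. The Verdier dual of $\FF_1$ is obtained by these operations from a sheaf of finite order, twisted by $\prod(-\bar\tau_{Q(\beta)}/q)^{e_\beta}$. It is therefore $a$-integral with $a=\sum e_\beta\le A$. Its $R\Gamma_c$ is dual to $M_{\kappa,e}$, and an integral Weil number has weight $\ge0$. So $M_{\kappa,e}$ has weights $\le A$.

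\emph{The recursion.} Now filter $H_{\kappa,d}=R\Gamma_c(X_d,\Psi\FF_{\kappa,d})$ by the strata. Both $H_{\kappa,d}$ and the $M_{\kappa,e}$ lie in degree $0$. So each Frobenius eigenvalue of $H_{\kappa,d}$ occurs, up to the factor $\omega^e$, in some
\[
M_{\kappa,e}\otimes H_c^0(X_{d-e},\GG_{\kappa-e,d-e}).
\]
By Deligne's theorem \cite[3.3.1]{De}, the second factor has weights $\le0$. Thus the eigenvalues on $H_{\kappa,d}$ have modulus at most $q^A$. Let $P_\kappa(d)$ and $m_{\kappa,e}$ be the traces of Frobenius on $H_{\kappa,d}$ and $M_{\kappa,e}$. Then $\|P_\kappa\|$ is at most $q^A$ times \eqref{eq:dimH}, and the same filtration gives
\begin{equation}\label{eq:recursion}
P_\kappa(x)=\sum_{0\preceq e\preceq fd_0}m_{\kappa,e}\,(\omega x)^e\,L_{\kappa-e}(x).
\end{equation}

Write this as $(P_\kappa)=\mathbf M(\omega x)(L_\kappa)$, with $\mathbf M$ a square matrix indexed by $P/P_n$. Its entries are polynomials of degree at most $A$ and norm at most $q^A$, and its constant term is the identity. It does not depend on the standard series. By Cramer's rule, $\det\mathbf M(\omega x)\cdot L_\kappa$ satisfies the required bound. We may therefore take $\Theta=\prod_\omega\det\mathbf M(\omega x)$, the product being over all $r$-tuples of $n^{th}$ roots of unity.
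\end{proof}

\section{The multiple Dirichlet series}\label{sec:mds}

We have no control over the zeros of $\Theta$. The following lemma shows that none is needed.

\begin{lemma}\label{lem:divide}
Let $\Theta,N\in\C[x]$, where $\Theta$ has constant term $1$. If all $|x_i|\le1$, then
\[
|N(x)|\le(1+\deg\Theta N)^{\deg\Theta}\,\|\Theta N\|.
\]
\end{lemma}

\begin{proof}
Restrict to the line $u\mapsto ux$. There $\Theta$ is a product of at most $\deg\Theta$ factors $1-au$. Suppose $G=(1-au)F$ for polynomials $F=\sum F_ku^k$ and $G=\sum G_ku^k$. If $|a|\le1$, use $F_k=\sum_{i\le k}a^{k-i}G_i$. If $|a|>1$, use $F_k=-\sum_{i>k}a^{k-i}G_i$. In both cases $|F_k|\le\|G\|$, so $\|F\|\le(1+\deg G)\|G\|$. Now remove the factors one at a time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $S$ consist of $t$ and the primes $\p\mid m_1\cdots m_r$ with $\delta(\lambda_\p)=\delta_n$. For $\p\in S$, expand $h_{\lambda_\p}$ into monomials. At the other primes dividing $m_1\cdots m_r$ we have $n>b$ and $\dim V_{\lambda_\p}<\delta_n$. So $\lambda_\p$ lies in a finite set depending only on $\Phi$ and $n$. At these primes, expand $h_{\lambda_\p}$ as in Proposition \ref{prp:compare}(2). At all remaining primes $h_0=I_0$.

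By \eqref{eq:linear}, this writes $Z(s;m)$ as a linear combination of monomials times standard series. By Lemma \ref{lem:local}(2) and Proposition \ref{prp:compare}(2), the moduli of the coefficients have sum at most $\prod_{\p\mid tm_1\cdots m_r}(2+|\lambda_\p|)^A$. For $\p\notin S$, each type that occurs is congruent modulo $P_n$ to a dominant $\mu\preceq\lambda_\p$. If such a $\p$ divides $m_1\cdots m_r$, Lemma \ref{lem:rank} gives $\|J_\mu\|\le\delta(\lambda_\p)$. Otherwise $J_\mu=J_0=1$. Proposition \ref{prp:key} now yields
\[
\|\Theta Z\|\le q^A\prod_{\p\mid m_1\cdots m_r}(2+|\lambda_\p|)^A\,\delta(\lambda_\p)^{\deg\p}.
\]
By \eqref{eq:N}, the same bound holds for $\|\Theta N\|$ after increasing $A$. Since $\deg\Theta\le A$ and $\deg N\le A(1+\deg m)$, Lemma \ref{lem:divide} gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weights}]
Let $\mathbf Z$ be the class of $Z(s;m)$ given by Lemma \ref{lem:class}, and put $\mathbf N=D^\vee\mathbf Z$. Then $\mathbf N^{(k)}=N_k$ for $k\ge1$. The degree of $N_k$ is bounded independently of $k$, so $\mathbf N$ is a polynomial over $R$.

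Apply Theorem \ref{thm:main} over $\F_{q^k}$. The factors depending on $m$ stay bounded as $k$ grows. By Cauchy's inequality, $\mathbf N(\beta)^{(k)}=O(q^{Ak})$. The rational function $\sum_{k\geq1}\mathbf N(\beta)^{(k)}u^k$ thus has no pole in $|u|<q^{-A}$, which means that $|w_{\beta,j}|\le q^A$.

Next, Lemmas \ref{lem:local}(3) and \ref{lem:class} give
\[
\mathbf N^{(0)}=\Delta\,\Upsilon^{-1}\prod_\p\ch_{\lambda_\p}^{\deg\p}=\prod_{\alpha>0}(1-x^\alpha)\prod_\p\ch_{\lambda_\p}^{\deg\p}.
\]
Let $\lambda=\sum(\deg m_i)\varpi_i$. If $\lambda-\beta$ is dominant, the coefficient of $x^\beta$ here is the multiplicity of $V_{\lambda-\beta}$ in $\bigotimes_\p V_{\lambda_\p}^{\otimes\deg\p}$. Each $V_{\lambda-\beta}$ has dimension at most $(2+\deg m)^A$, by Weyl's dimension formula. The lower bound for $\sum|a_{\beta,j}|$ follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBD} A.~Beilinson, J.~Bernstein, and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

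\bibitem{BFS} R.~Bezrukavnikov, M.~Finkelberg, and V.~Schechtman, \emph{Factorizable sheaves and quantum groups}, Lecture Notes in Math. 1691, Springer, 1998.

\bibitem{Bl} V.~Blomer, \emph{Subconvexity for a double Dirichlet series}, Compos. Math. \textbf{147} (2011).

\bibitem{wmd1} B.~Brubaker, D.~Bump, G.~Chinta, S.~Friedberg, and J.~Hoffstein, \emph{Weyl group multiple Dirichlet series I}, Proc. Sympos. Pure Math. \textbf{75} (2006).

\bibitem{A2} G.~Chinta and P.~E. Gunnells, \emph{Weyl group multiple Dirichlet series of type $A_2$}, arXiv:math/0703040.

\bibitem{CG} G.~Chinta and P.~E. Gunnells, \emph{Constructing Weyl group multiple Dirichlet series}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem{Da} A.~Dahl, \emph{Subconvexity for a double Dirichlet series and non-vanishing of $L$-functions}, Int. J. Number Theory \textbf{14} (2018).

\bibitem{De} P.~Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES \textbf{52} (1980).

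\bibitem{DP} A.~Diaconu and V.~Pa\c sol, \emph{Moduli of hyperelliptic curves and multiple Dirichlet series}, arXiv:1808.09667.

\bibitem{ES} J.~Ellenberg and M.~Shusterman, \emph{Averages of arithmetic functions over conductors of function fields}, arXiv:2601.01242.

\bibitem{Fr} H.~Friedlander, \emph{Twisted Weyl group multiple Dirichlet series over the rational function field}, arXiv:1811.00988.

\bibitem{GL} O.~Gabber and F.~Loeser, \emph{Faisceaux pervers $\ell$-adiques sur un tore}, Duke Math. J. \textbf{83} (1996).

\bibitem{Il1} L.~Illusie, \emph{Th\'eorie de Brauer et caract\'eristique d'Euler--Poincar\'e (d'apr\`es P.~Deligne)}, Ast\'erisque \textbf{82--83} (1981).

\bibitem{Il2} L.~Illusie, \emph{Autour du th\'eor\`eme de monodromie locale}, Ast\'erisque \textbf{223} (1994).

\bibitem{Ka} N.~M. Katz, \emph{Sums of Betti numbers in arbitrary characteristic}, Finite Fields Appl. \textbf{7} (2001).

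\bibitem{La} G.~Laumon, \emph{Comparaison de caract\'eristiques d'Euler--Poincar\'e en cohomologie $\ell$-adique}, C. R. Acad. Sci. Paris \textbf{292} (1981).

\bibitem{Ma} Z.~Y. Ma, \emph{Optimal homological vanishing: cancellation of character sums and Patterson's conjecture over $\F_q[t]$}, arXiv:2606.26440.

\bibitem{PW} A.~A. Popa and J.~Walsh, \emph{A decomposition of Weyl group multiple Dirichlet series for symmetrizable Kac--Moody root systems}, arXiv:2607.11834.

\bibitem{Sa} W.~Sawin, \emph{General multiple Dirichlet series from perverse sheaves}, arXiv:2209.13072.

\bibitem{Sa2} W.~Sawin, \emph{Square-root cancellation for sums of factorization functions over squarefree progressions in $\F_q[t]$}, Acta Math. \textbf{233} (2024).

\bibitem{SW} W.~Sawin and I.~Whitehead, \emph{Functional equations of axiomatic multiple Dirichlet series, Weyl groupoids, and quantum algebra}, arXiv:2507.08662.

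\bibitem{Sp} T.~A. Springer, \emph{A purity result for fixed point varieties in flag manifolds}, J. Fac. Sci. Univ. Tokyo \textbf{31} (1984).

\bibitem{Zh} W.~Zheng, \emph{Sur la cohomologie des faisceaux $\ell$-adiques entiers sur les corps locaux}, Bull. Soc. Math. France \textbf{136} (2008); for finite fields see P.~Deligne, SGA 7 II, Expos\'e XXI, \S5.

\end{thebibliography}

\end{document}
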